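\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\dint}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qml}{\theta^{\rm QML}_n}
\newcommand{\tod}{\overset{\mathcal D}{\to}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\allowdisplaybreaks

\begin{document}

\title[HMMs with noise that vanishes on average]{Quasi-maximum likelihood
estimation in hidden Markov models with noise that vanishes on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite state hidden Markov model is observed through time-dependent noise,
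which the quasi-maximum likelihood estimator (QMLE) disregards. We prove that
the QMLE is strongly consistent under every perturbation that vanishes in
Ces\`aro mean and satisfies a uniform integrability condition. The noise needs
no rate, no independence and no density. Some such integrability is
indispensable: the consistency theorem of Diehn, Munk and Rudolf fails as
stated, and we determine the moment order that repairs it. For smooth models
with positive transition matrix we prove a central limit theorem with an
expansion of the bias. In the Poisson and the linear Gaussian model this gives
necessary and sufficient conditions for consistency and for efficiency.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
\emph{Motivation.}
When an ion channel is recorded under a rising voltage, the measured
conductance has the form $Z_n=Y_n+\varepsilon_n$. Here $(X_n,Y_n)_{n\in\N}$ is a
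Gaussian hidden Markov model (HMM), and the variance of the background noise
$\varepsilon_n\sim\normal(0,\beta_n^2)$ decays and is hardly known. Diehn, Munk
and Rudolf \cite{DMR} formalized this as a \emph{doubly hidden Markov model}
(DHMM). They proposed the \emph{quasi-maximum likelihood estimator} (QMLE)
$\qml$, which treats $Z_1,\dots,Z_n$ as if they were $Y_1,\dots,Y_n$.

Their main theorem asserts strong consistency under two proximity conditions: a
polynomial rate for the probability that $Z_n$ is far from $Y_n$, and a bound on
the ratio of their densities. The first covers Poisson noise only for
intensities $O(n^{-p})$ with $p>1$. The second rules out continuous noise on
count data. Asymptotic normality is stated in \cite[Section~5.4]{DMR} under the
hypothesis that the expected quasi-score is $o(\sqrt n)$, which is left
unverified in both applications. We ask how much noise the QMLE really
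tolerates.

\emph{Main result.}
Let $\theta^*$ be the true parameter.
\begin{enumerate}[label=\arabic*.)]
\item Theorem~\ref{thm:cons} replaces both proximity conditions. For almost
every path of $(X,Y)$, the QMLE is consistent simultaneously for \emph{all} data
sequences that approach $Y$ in Ces\`aro mean and along which a log-likelihood
ratio is uniformly integrable. The hidden chain need only be irreducible.
\item The integrability condition cannot be omitted, and
\cite[Theorem~1]{DMR} is false as stated (Example~\ref{ex:counter}). It becomes
true, even without its rate condition, if its logarithmic first moments are
replaced by moments of any order $r>2$ (Corollary~\ref{cor:moment}). Order
$r=2$ does not suffice.
\item For smooth DHMMs with positive transition matrix, Theorem~\ref{thm:clt}
gives
\[
 \sqrt n\,(\qml-\theta_n^\circ)\tod\normal(0,J^{-1}),
\]
again without a rate condition. Here $J$ is the Fisher information of the
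noise-free model. The deterministic bias $\theta_n^\circ-\theta^*$ is computed
up to an error that is quadratic in the noise.
\end{enumerate}
For the two models of \cite{DMR}, with $(\beta_n)$ bounded and $\theta^*$
regular, Corollary~\ref{cor:models} gives the following table. ``Efficient''
means that the centred and scaled estimator has the same limit law as without
noise. The second row assumes $\beta_n\to0$, and all sums run over $i\le n$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & Poisson noise & Gaussian noise\\ \hline
consistent if and only if & $\sum\beta_i=o(n)$ & $\sum\beta_i^2=o(n)$\\
efficient if and only if & $\sum\beta_i=o(\sqrt n)$ & $\sum\beta_i^2=o(\sqrt n)$\\
transition matrix efficient if & $\sum\beta_i^2=o(\sqrt n)$ & $\sum\beta_i^4=o(\sqrt n)$
\end{tabular}
\end{center}

\emph{Literature review and connection to this work.}
For homogeneous HMMs, consistency of the maximum likelihood estimator (MLE) is
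proved in \cite{BP,Leroux,DMOH} and asymptotic normality in \cite{BRR}.
Misspecified models are treated in \cite{DM,Leh,PPS}, for data generated by a
time-homogeneous mechanism. Among inhomogeneous models, Jensen \cite{Jensen}
proves asymptotic normality of $M$-estimators under assumptions that the QMLE
does not meet. Leh\'ericy and Touron \cite{LT} prove consistency for polynomial
trends that are part of the fitted model. Lecestre \cite{Lec} obtains risk
bounds under contamination for a different, robust estimator.

The closest works are \cite{DMR} and Diehn's thesis \cite{Diehn}, which also
studies asymptotic normality. The proof in \cite{DMR} rests on asymptotic mean
stationarity of $Z$, which can fail (Section~\ref{sec:tail}). We use neither
this property nor a Shannon--McMillan--Breiman theorem. Instead we bound the
likelihood ratio directly, forcing the denominator through the true hidden
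states at the ends of blocks.

Several ingredients are borrowed. The blocking of the numerator is from
\cite{DMOH}, and conditioning on a hidden state at the end of a block goes back
to Birch's entropy bounds \cite{Birch}. The mixing of the smoothing distribution
and the cumulant formulas are classical \cite{BP,BR,BRR}. The leading bias term
is an influence functional in the spirit of \cite{MY}. Li and M\"uller \cite{LM}
showed, for the generalized method of moments, that ignoring a parameter drift
of order $n^{-1/2}$ does not harm inference on the stable parameters.
Corollary~\ref{cor:tangent} is an analogue for much larger drifts. Our
counterexample uses spiked densities, as do \cite{Bahadur,Ferguson}.

Proofs are collected in Section~\ref{sec:proofs}.

\section{Setup and notation}
\noindent
Let $S=\{1,\dots,K\}$, let $(G,m)$ be a Polish space with a $\sigma$-finite
Borel measure $\lambda$, and let $\Theta\subset\R^d$ be compact. Each
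$\theta\in\Theta$ determines a transition matrix $P_\theta$ on $S$ and
$\lambda$-densities $f_\theta(s,\cdot)\colon G\to[0,\infty)$, of which we fix
Borel versions. We write $z_{a:b}=(z_a,\dots,z_b)$ and define the $K\times K$
matrices
\[
 A_\theta(z)(s,t)=f_\theta(s,z)P_\theta(s,t),\qquad
 A_\theta(z_{a:b})=A_\theta(z_a)\cdots A_\theta(z_b).
\]
The HMM with initial distribution $\mu$ has the likelihood
$q_\theta^\mu(z_{a:b})=\mu A_\theta(z_{a:b})\one$. The law of its observation
sequence is denoted by $\P_\theta^{\mu,Y}$.

Under $\P$, the process $(X,Y)$ is the stationary HMM with parameter $\theta^*$
and invariant distribution $\pi$. We index it by $\mathbb Z$ when convenient.
The parameter can only be recovered up to the set
\[
 \Theta^*=\{\theta\in\Theta:\ \P_\theta^{\mu,Y}=\P_{\theta^*}^{\pi,Y}
 \text{ for some $P_\theta$-invariant }\mu\}.
\]
We observe a $G$-valued process $Z$. Fix a strictly positive distribution $\nu$
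on $S$. The QMLE $\qml$ is any measurable maximizer over $\Theta$ of
\[
 \ell_n(\theta)=\log q_\theta^\nu(Z_{1:n}).
\]
In general nothing is assumed about the law of $Z$. We speak of a DHMM if, given
$X$, the $Z_n$ are independent with densities $f_{\theta^*,n}(X_n,\cdot)$. If a
whole family $f_{\theta,n}$ is specified, then $p_\theta^\mu$ is defined like
$q_\theta^\mu$ with $f_{\theta,i}$ at time $i$. An MLE is a maximizer of
$p_\theta^\nu(Z_{1:n})$.

A bar denotes a Ces\`aro mean, as in $\bar\tau_n=n^{-1}\sum_{i\le n}\tau_i$. The
gradient $\nabla$ and the directional derivative $\partial_v$ act on $\theta$.
Constants $C$ may change from line to line.

\section{Assumptions and main results}

\subsection{Structural conditions}

\subsubsection*{Irreducibility and continuity}
The following is assumed throughout.
\begin{itemize}
\item[(P1)] $P_{\theta^*}$ is irreducible.
\item[(P2)] $\theta\mapsto P_\theta$ and $\theta\mapsto f_\theta(s,y)$ are
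continuous for all $s\in S$ and $y\in G$.
\end{itemize}

\subsubsection*{Average proximity and tails}
The next two conditions concern a sequence $z\in G^\N$ and one path of $(X,Y)$.
For $U\subset\Theta$ put
\[
 R_U(s,y)=\log^+\frac{\sup_{\theta\in U}\max_{t\in S}f_\theta(t,y)}
 {f_{\theta^*}(s,y)},
\]
with $R_U(s,y)=\infty$ if $f_{\theta^*}(s,y)=0$.
\begin{itemize}
\item[(A)] At least one of the following holds.
\begin{itemize}
\item[(a)] $n^{-1}\#\{i\le n:z_i\ne Y_i\}\to0$.
\item[(b)] $n^{-1}\sum_{i\le n}\min\{m(z_i,Y_i),1\}\to0$. Moreover, there is a
Borel set $G_0$ with $\P(Y_1\in G_0)=1$ such that the maps
$(\theta,y)\mapsto f_\theta(s,y)$ are continuous at every point of
$\Theta\times G_0$.
\end{itemize}
\item[(T)] Every $\theta\notin\Theta^*$ has a neighborhood $U$ with
\[
 \lim_{u\to\infty}\limsup_{n\to\infty}\frac1n\sum_{i=1}^n
 \bigl(R_U(X_i,z_i)-u\bigr)^+=0.
\]
\end{itemize}

\subsubsection*{Mixing and smoothness}
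The last three conditions concern a DHMM and are used only for the limit
distribution. Condition (M) is also imposed in \cite[Appendix~B]{DMR}.
\begin{itemize}
\item[(M)] All entries of $P_{\theta^*}$ are positive.
\item[(S)] On a closed ball $B\subset\Theta$ of $\R^d$ centred at $\theta^*$,
the maps $\theta\mapsto P_\theta$ and $\theta\mapsto f_\theta(s,z)$ are $C^3$,
and $f_\theta(s,z)>0$. There is a measurable $V\colon G\to[1,\infty)$ such that
$V(z)$ bounds the absolute values of all partial derivatives of
$\log f_\theta(s,z)$ of orders $1,2,3$ on $B$, and
\[
 \int V^3\max_{\theta\in B,\,s\in S}f_\theta(s,\cdot)\dint\lambda<\infty,
 \qquad \sup_n\E V(Z_n)^3<\infty .
\]
\item[(D)] The numbers
$\delta_n=\max_s\int V^2|f_{\theta^*,n}(s,\cdot)-f_{\theta^*}(s,\cdot)|\dint\lambda$
satisfy $\bar\delta_n\to0$.
\end{itemize}
Under (S) the sequence $(\delta_n)$ is bounded, because $\pi$ is strictly
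positive.

\begin{remark}\label{rem:old}
For comparison, \cite[Theorem~1]{DMR} concerns a DHMM. Besides (P1) and (P2) it
assumes the following for all $s\in S$.
\begin{itemize}
\item[(C1)] There is $p>1$ with
$\P(m(Z_n,Y_n)\ge\eta\mid X_n=s)=O(n^{-p})$ for all $\eta>0$.
\item[(C2)] $L_n=\max_t f_{\theta^*,n}(t,Z_n)/f_{\theta^*}(t,Z_n)$ is a.s.\
finite, and $\limsup_n\E[L_n\mid X_n=s]\le1$.
\item[(H1)] $\E|\log f_{\theta^*}(s,Y_1)|<\infty$.
\item[(H2)] Every $\theta\notin\Theta^*$ has a neighborhood $U$ with
$\E\sup_{\theta'\in U}\log^+f_{\theta'}(s,Y_1)<\infty$.
\item[(H3)] $f_\theta(s,z)$ and $f_{\theta,n}(s,z)$ are continuous in $\theta$.
\item[(H4)] $\E|\log f_{\theta^*,n}(s,Z_n)|<\infty$ for all $n$.
\end{itemize}
Conditions (H1) and (H2) give $\E R_U(X_1,Y_1)<\infty$. By the ergodic theorem
they imply (T) for $z=Y$.
\end{remark}

\subsection{Consistency theorem}

\begin{thm}\label{thm:cons}
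There is an event $\Omega_0\in\sigma(X,Y)$ of probability one on which the
following holds. For every $z\in G^\N$ satisfying {\rm(A)} and {\rm(T)}, and
every compact $F\subset\Theta\setminus\Theta^*$,
\begin{equation}\label{eq:main}
 \limsup_{n\to\infty}\ \sup_{\theta\in F}\ \frac1n\log
 \frac{q_\theta^\nu(z_{1:n})}{q_{\theta^*}^\nu(z_{1:n})}<0 .
\end{equation}
In particular, if $Z$ satisfies {\rm(A)} and {\rm(T)} almost surely, then
$\dist(\qml,\Theta^*)\to0$ almost surely.
\end{thm}

The event $\Omega_0$ does not depend on $z$. So the perturbation may be chosen
with knowledge of the entire path of $(X,Y)$. For DHMMs we get the following
criterion.

\begin{coro}\label{cor:moment}
Consider a DHMM in which $f_{\theta^*,n}(s,\cdot)=0$ $\lambda$-a.e.\ on
$\{f_{\theta^*}(s,\cdot)=0\}$, and in which, for all $s\in S$,
\begin{equation}\label{eq:weakC2}
 \frac1n\sum_{i=1}^n\int|f_{\theta^*,i}(s,\cdot)-f_{\theta^*}(s,\cdot)|
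 \dint\lambda\to0,\qquad
 \limsup_{n\to\infty}\int\frac{f_{\theta^*,n}(s,\cdot)^2}{f_{\theta^*}(s,\cdot)}
 \dint\lambda<\infty .
\end{equation}
All of this follows from {\rm(C2)}. Suppose that every $\theta\notin\Theta^*$
has a neighborhood $U$ with $\E R_U(X_1,Y_1)^r<\infty$ for some $r>2$. Then,
almost surely, \eqref{eq:main} holds for $z=Z$ and $\dist(\qml,\Theta^*)\to0$.
\end{coro}

The passage from the QMLE to the MLE follows \cite{DMR}. The hypothesis on
$\zeta_n$ below is what is extracted there from a further condition (C3).

\begin{coro}\label{cor:mle}
Consider a DHMM in which \eqref{eq:main} holds a.s.\ for $z=Z$. Suppose that for
every $\theta\notin\Theta^*$ there are a neighborhood $U$ and random variables
$\zeta_n<\infty$ such that, almost surely, $\limsup_n\bar\zeta_n\le0$ and
\[
 f_{\theta',n}(s,Z_n)\le e^{\zeta_n}f_{\theta'}(s,Z_n)
 \qquad(\theta'\in U,\ s\in S,\ n\in\N).
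\]
Then every sequence of MLEs satisfies $\dist(\theta_n^{\rm ML},\Theta^*)\to0$
almost surely.
\end{coro}

\subsection{Central limit theorem}
Let $\sigma(y_{a:b})=\nabla\log q_\theta^\pi(y_{a:b})|_{\theta=\theta^*}$ be the
noise-free score, with $\pi$ held fixed. Fix $z_*\in G$. For $a\le0\le b$ put
\[
 \Phi_{a,b}(s,z)=\E\bigl[\sigma(Y_{a:-1},z,Y_{1:b})
 -\sigma(Y_{a:-1},z_*,Y_{1:b})\mid X_0=s\bigr].
\]
Under (M) and (S), Lemma~\ref{lem:hom} shows that the Fisher information and the
influence function,
\[
 J=\lim_{n\to\infty}n^{-1}\Cov\sigma(Y_{1:n}),\qquad
 \Phi=\lim_{a\to-\infty,\ b\to\infty}\Phi_{a,b},
\]
exist. The first order effect of the noise at time $n$ is
\[
 b_n=\sum_{s\in S}\pi(s)\int\Phi(s,z)
 \bigl(f_{\theta^*,n}(s,z)-f_{\theta^*}(s,z)\bigr)\lambda({\rm d}z).
\]

\begin{thm}\label{thm:clt}
Consider a DHMM satisfying {\rm(M)}, {\rm(S)} and {\rm(D)}. Assume that $J$ is
nonsingular and that $\qml\to\theta^*$ in probability. Then $|b_n|\le C\delta_n$,
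and
\[
 \sqrt n\,(\qml-\theta_n^\circ)\tod\normal(0,J^{-1})
\]
for a deterministic sequence
\begin{equation}\label{eq:bias}
 \theta_n^\circ=\theta^*+J^{-1}\bar b_n
 +O\Bigl(\frac1n\Bigl(1+\sum_{i=1}^n\delta_i^2\Bigr)\Bigr).
\end{equation}
In particular, $\sum_{i\le n}\delta_i=o(\sqrt n)$ implies
$\sqrt n(\qml-\theta^*)\tod\normal(0,J^{-1})$.
\end{thm}

If the noise acts like a change of the emission parameters, the bias can be
read off without computing $\Phi$ or $J$.

\begin{coro}\label{cor:tangent}
In Theorem~\ref{thm:clt}, suppose that there are $v\in\R^d$ with
$\partial_vP_{\theta^*}=0$ and a bounded sequence $\tau_n\ge0$ such that
\begin{equation}\label{eq:tangent}
 \max_s\int V^2\bigl|f_{\theta^*,n}(s,\cdot)-f_{\theta^*}(s,\cdot)
 -\tau_n\partial_vf_{\theta^*}(s,\cdot)\bigr|\dint\lambda\le C\tau_n^2 .
\end{equation}
Then $\theta_n^\circ=\theta^*+\bar\tau_nv
+O\bigl(n^{-1}(1+\sum_{i\le n}\tau_i^2)\bigr)$.
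\end{coro}

\section{Application}\label{sec:appl}
\noindent
We treat the two models of \cite{DMR} in parallel. The vector $\theta$ lists the
entries $P_\theta(s,t)$ with $t<K$ and the emission parameters. The set $\Theta$
is any compact set of admissible vectors, and (P1) is assumed.

In the \emph{Poisson model} the emission parameters are intensities
$\kappa_s>0$. We take $G=\R$, let $\lambda$ give mass $1/k!$ to each integer
$k\ge0$, and put $f_\theta(s,z)=e^{-\kappa_s}\kappa_s^z$. We set $M=1$ and
$\gamma=1$.

In the \emph{linear Gaussian model}, $G=\R^M$ and $f_\theta(s,\cdot)$ is the
Lebesgue density of $\normal(\mu_s,\Gamma_s)$. The emission parameters are the
means $\mu_s$ and the free entries of the positive definite matrices $\Gamma_s$.
We set $\gamma=2$.

\subsection{Arbitrary additive noise}
Let $Z_n=Y_n+\varepsilon_n$, where $(\varepsilon_n)$ is any $\R^M$-valued
process with
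\begin{equation}\label{eq:noise}
 \frac1n\sum_{i=1}^n|\varepsilon_i|^\gamma\to0\quad\text{a.s.}
\end{equation}

\noindent\emph{To (A):} The densities are jointly continuous, and
\eqref{eq:noise} gives $n^{-1}\sum_{i\le n}|\varepsilon_i|\to0$. So (b) holds.

\smallskip\noindent\emph{To (T):} By compactness,
$R_\Theta(s,z)\le C(1+|z|^\gamma)$. Hence
\[
 (R_\Theta(X_i,Z_i)-u)^+\le(C(1+|Y_i|^\gamma)-u)^++C|\varepsilon_i|^\gamma ,
\]
and (T) follows from the ergodic theorem and \eqref{eq:noise}.
Theorem~\ref{thm:cons} now gives the following.

\begin{coro}\label{cor:additive}
In both models, \eqref{eq:noise} implies $\dist(\qml,\Theta^*)\to0$ almost
surely, whatever the joint law of the noise and $(X,Y)$.
\end{coro}

\subsection{Poisson and multivariate linear Gaussian DHMM}
Now let the $\varepsilon_n$ be independent of each other and of $(X,Y)$, and let
$\beta_n\ge0$ be bounded. In the Poisson model take
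$\varepsilon_n\sim{\rm Poi}(\beta_n)$ and $\tau_n=\beta_n$, and let $v\in\R^d$ be
the vector that adds $1$ to every $\kappa_s$. In the Gaussian model take
$\varepsilon_n\sim\normal(0,\beta_n^2I)$ and $\tau_n=\beta_n^2$, and let $v$ add
$I$ to every $\Gamma_s$. In both cases $f_{\theta,n}=f_{\theta+\tau_nv}$, where
the formula for $f$ is also used outside $\Theta$. Suppose that
$\bar\tau_n\to0$.

\smallskip\noindent\emph{To \eqref{eq:noise}:} The variables
$|\varepsilon_i|^\gamma$ have means $M\tau_i$ and bounded variances, so
Kolmogorov's strong law applies.

\smallskip\noindent\emph{To Corollary~\ref{cor:mle}:} We have
$(1+\tau/\kappa)^z\le e^{\tau z/\kappa}$ for $z\ge0$, and
$\Gamma^{-1}-(\Gamma+\tau I)^{-1}\le\tau\Gamma^{-2}$. So we may take
$\zeta_n=C\tau_n(1+|Z_n|^\gamma)$. The strong law, applied conditionally on $X$,
gives $\bar\zeta_n\to0$.

\smallskip\noindent\emph{To (S), (D) and \eqref{eq:tangent}:} If $\theta^*$ is
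an interior point of $\Theta$, then (S) holds with $V(z)=C(1+|z|^2)$. For
bounded $\tau\ge0$ we have
$|\partial_v^2f_{\theta^*+\tau v}|\le CV^2f_{\theta^*+\tau v}$, and
$\int V^4f_{\theta^*+\tau v}(s,\cdot)\dint\lambda$ is bounded. Taylor's formula
gives \eqref{eq:tangent}. Hence $\delta_n\le C\tau_n$, and (D) holds.

\smallskip
Call $\theta^*$ \emph{regular} if it is an interior point of $\Theta$, different
states have different emission laws, and $\Theta^*=\{\theta^*\}$. Then (M)
holds, and $J$ is nonsingular by Appendix~\ref{app:J}.

\begin{coro}\label{cor:models}
In both DHMMs, if $\bar\tau_n\to0$, then the QMLE and the MLE converge to
$\Theta^*$ almost surely. For regular $\theta^*$ the following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\qml\to\theta^*$ in probability, then $\bar\tau_n\to0$.
\item If $\bar\tau_n\to0$, then
$\sqrt n(\qml-\theta^*-\bar\tau_nv-e_n)\tod\normal(0,J^{-1})$ with
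deterministic $e_n=O\bigl(n^{-1}(1+\sum_{i\le n}\tau_i^2)\bigr)$.
\item Let $\tau_n\to0$. Then $\sqrt n(\qml-\theta^*)\tod\normal(0,J^{-1})$ if
and only if $\sum_{i\le n}\tau_i=o(\sqrt n)$.
\item Let $\sum_{i\le n}\tau_i^2=o(\sqrt n)$. Then the coordinates of
$\sqrt n(\qml-\theta^*)$ that belong to the transition matrix, and in the
Gaussian model to the means, converge jointly to the corresponding marginal of
$\normal(0,J^{-1})$.
\end{enumerate}
\end{coro}

\begin{remark}
Let $\tau_n\sim cn^{-\alpha}$ with $c>0$. For $\alpha=1/2$, part (ii) gives
$\sqrt n(\qml-\theta^*)\tod\normal(2cv,J^{-1})$. For $0<\alpha<1/2$ it gives
$n^\alpha(\qml-\theta^*)\to cv/(1-\alpha)$ in probability. In the ion channel
model with $\beta_n\asymp n^{-q}$, the whole QMLE is therefore efficient exactly
for $q>1/4$. The gating probabilities and the conductance levels are estimated
efficiently already for $q>1/8$.
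\end{remark}

\section{Discussion and limitations}

\subsection{Hybrid model}
In \cite[Section~5.1]{DMR} the case of a Poisson HMM with noise
$\varepsilon_n\sim\normal(0,\beta_n^2)$, $\beta_n\to0$, is left open. The laws
of $Z_n$ and $Y_n$ are then mutually singular, and (C2) fails. To define a QMLE
one has to evaluate the Poisson weights at real arguments. Our version
$e^{-\kappa_s}\kappa_s^z$ does this in the natural way, since the omitted factor
$1/z!$ depends on neither $\theta$ nor $s$. Condition \eqref{eq:noise} holds by
the strong law. So this QMLE is strongly consistent by
Corollary~\ref{cor:additive}, with no rounding of the data and no rate for
$\beta_n$.

\subsection{Tail assumption}\label{sec:tail}
The next example satisfies (P1), (P2), (A) and all conditions of
Remark~\ref{rem:old}, but its QMLE is inconsistent.

\begin{example}\label{ex:counter}
Let $K=1$ and drop the state from the notation. Let $G=[0,1]$ with Lebesgue
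measure, and let $\Theta=\{-1,0\}\cup\{1/k:k\in\N\}$ with $\theta^*=-1$. Let
$H\colon[0,\infty)\to(0,1]$ be $C^1$, strictly decreasing and integrable, with
$H(0)=1$ and $|H'|\le4H$. The intervals
\[
 I_k=\bigl(H(\log(k+1)),\,H(\log k)\bigr]
\]
partition $(0,1]$, and $k|I_k|\le4H(\log k)\le4$. Let $k(y)$ be the index with
$y\in I_{k(y)}$. Put
\[
 f_{-1}=1,\qquad f_0(y)=\tfrac12+y,\qquad
 f_{1/k}=\frac{f_0+k\one_{I_k}}{1+k|I_k|}.
\]
Since $k|I_k|\to0$, the density is continuous in $\theta$ for every $y$. It is
jointly continuous unless $y$ is $0$ or an endpoint of some $I_k$. Moreover,
\begin{equation}\label{eq:envelope}
 \sup_\theta f_\theta(y)\le3k(y),\qquad \P(\log k(Y_1)\ge t)\le H(t).
\end{equation}
So (H1) and (H2) hold.

Choose $t_n$ and $p_n$ such that $u_n=H(t_n)$ satisfies $u_n\le p_n\le1$ and
$p_n^2/u_n\to0$. Let $Z_n=u_nY_n/p_n$ if $Y_n\le p_n$, and $Z_n=Y_n$ otherwise.
Then $|Z_n-Y_n|\le p_n\to0$, which gives (C1) and (A). The densities
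\[
 f_{\theta,n}(z)=\frac{p_n}{u_n}f_\theta\Bigl(\frac{p_nz}{u_n}\Bigr)
 \one\{z\le u_n\}+f_\theta(z)\one\{z>p_n\}
\]
satisfy (H3) and (H4). Finally $\E L_n=p_n^2/u_n+1-p_n\to1$, which is (C2).

We have $f_{1/k}\ge1/10$ everywhere and $f_{1/k}\ge(k+1)/10$ on $I_k$. If
$0<Y_i\le p_i$, then $0<Z_i\le H(t_i)$, so $\log(k(Z_i)+1)>t_i$. For $n\ge i$
the choice $\theta=1/k(Z_i)$ then shows that
\begin{equation}\label{eq:spike}
 \max_\theta\ell_n(\theta)\ge t_i-n\log10,\qquad\text{whereas}\quad
 \ell_n(\theta^*)=0 .
\end{equation}

\emph{First choice.} Let $H(t)=(1+t)^{-3/2}$, $t_n=n^{11/10}$ and
$p_n=n^{-9/10}$. The probability that no $i\in[n/2,n]$ has $Y_i\le p_i$ is at
most $\exp(-n^{1/10}/2)$. By the Borel--Cantelli lemma and \eqref{eq:spike},
$n^{-1}\max_\theta\ell_n(\theta)\to\infty$ a.s. Each single $f_\theta$ is
bounded, so the QMLE eventually leaves every finite set. Thus
$\qml\to0\notin\Theta^*$ almost surely.

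\emph{Second choice.} Let $H(t)=((1+t)\log(e+t))^{-2}$, $t_n=3n$ and
$p_n=\sqrt{u_n}/\log\log(n+16)$. Now \eqref{eq:envelope} gives
$\E R_\Theta(Y_1)^2<\infty$. Since $\sum_np_n=\infty$, almost surely
$0<Y_n\le p_n$ infinitely often. For these $n$ we have $|\qml-\theta^*|\ge1$, by
\eqref{eq:spike} and $3>\log10$. So Corollary~\ref{cor:moment} fails for $r=2$.
\end{example}

The gap in \cite{DMR} lies in Theorem~3 there, which states that the law of $Z$
is asymptotically mean stationary with stationary mean $\P_{\theta^*}^{\pi,Y}$.
Convergence on cylinder sets does not imply convergence on all measurable sets.
The statement already fails in the Gaussian DHMM with $K=M=1$ and
$\beta_n=n^{-1/4}$. Indeed, since $\sum_n\beta_n^4=\infty$, Kakutani's theorem
\cite{Kakutani} shows that the law of every shift of $Z$ is singular to that of
$Y$. Hence one $\P_{\theta^*}^{\pi,Y}$-null set carries all these laws.

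The conclusions of \cite{DMR} for the Poisson and Gaussian models are
nevertheless true, by Corollary~\ref{cor:models}. Also, whenever the ergodic
theorem for $Z$ used there does hold, (H1) and (H2) imply (T), and (C2) implies
(A) after the coupling \eqref{eq:coupling} below. So Theorem~\ref{thm:cons}
covers every case in which the earlier argument is valid.

\subsection{Remaining restrictions}
We keep $S$ finite and $\Theta$ compact. Theorem~\ref{thm:clt} needs a positive
transition matrix and proximity in total variation, so it does not cover the
hybrid model. The condition in Corollary~\ref{cor:models}(iv) is sufficient, and
we do not claim that it is necessary.

\section{Proofs and auxiliary results}\label{sec:proofs}

\subsection{Consistency}
For a nonnegative matrix let $\|A\|$ be the sum of its entries. This is
submultiplicative. For compact $W\subset\Theta$ define
\[
 \Lambda_W(s,t,z_{a:b})=\log
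 \frac{\max_{\theta\in W}\|A_\theta(z_{a:b})\|}{A_{\theta^*}(z_{a:b})(s,t)},
 \qquad \Lambda_W^N=\min\{\max\{\Lambda_W,-3\},N\},
\]
with $\Lambda_W=\infty$ if the denominator vanishes. A stationary HMM with an
irreducible chain is ergodic, being a factor of the product of an ergodic chain
and an i.i.d.\ sequence.

\begin{lemma}\label{lem:block}
For every $\theta\notin\Theta^*$ there is $L\in\N$ with
\[
 \E\max\{\Lambda_{\{\theta\}}(X_1,X_{L+1},Y_{1:L}),-3\}<-2 .
\]
\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_k$ be the invariant distributions of the recurrent classes
of $P_\theta$. Each $\P_\theta^{\mu_j,Y}$ is ergodic and differs from
$\P_{\theta^*}^{\pi,Y}$ on some cylinder set. Let $D$ be the set of sequences in
which these $k$ cylinders occur with limiting frequencies equal to their
$\P_{\theta^*}^{\pi,Y}$-probabilities. Then $D$ is shift invariant,
$\P_{\theta^*}^{\pi,Y}(D)=1$, and $\P_\theta^{\mu_j,Y}(D)=0$ for all $j$. For
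the uniform distribution $\mu$ on $S$ we get
\[
 \P_\theta^{\mu,Y}(D)=\P_\theta^{\mu P_\theta^n,Y}(D)
 \le\mu P_\theta^n(\text{transient states})\to0 .
\]
So $\P_\theta^{\mu,Y}$ and $\P_{\theta^*}^{\pi,Y}$ are singular. Therefore
$q_\theta^\mu(Y_{1:L})/q_{\theta^*}^\pi(Y_{1:L})\to0$ a.s.\ as $L\to\infty$.

Write $\Lambda_L=\Lambda_{\{\theta\}}(X_1,X_{L+1},Y_{1:L})$. Since
$\|A_\theta(\cdot)\|=Kq_\theta^\mu$,
\[
 e^{\Lambda_L}=K\cdot\frac{q_\theta^\mu(Y_{1:L})}{q_{\theta^*}^\pi(Y_{1:L})}
 \cdot\frac{q_{\theta^*}^\pi(Y_{1:L})}{A_{\theta^*}(Y_{1:L})(X_1,X_{L+1})}.
\]
The triple $(X_1,X_{L+1},Y_{1:L})$ has the density
$\pi(s)A_{\theta^*}(y_{1:L})(s,t)$. Hence the last factor has mean at most $K$,
and $\Lambda_L\to-\infty$ in probability. The same density gives
$\E e^{\Lambda_L}\le K^2$. So the variables $\max\{\Lambda_L,-3\}$ are uniformly
integrable, and their means tend to $-3$.
\end{proof}

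Let $\mathcal W$ be the countable family of nonempty intersections of $\Theta$
with closed balls of rational centre and radius.

\begin{lemma}\label{lem:transfer}
There is $\Omega_0\in\sigma(X,Y)$ of probability one on which
$P_{\theta^*}(X_i,X_{i+1})>0$ for all $i$, and on which
\[
 \frac1n\sum_{j=1}^{n-L+1}\Lambda_W^N(X_j,X_{j+L},z_{j:j+L-1})\to
 \E\Lambda_W^N(X_1,X_{L+1},Y_{1:L})
\]
for all $W\in\mathcal W$, all $L,N\in\N$ and all $z$ satisfying {\rm(A)}.
\end{lemma}

\begin{proof}
Let $\omega_k(s,t,y)$ be the oscillation of $\Lambda_W^N(s,t,\cdot)$ on the open
ball of radius $1/k$ about $y\in G^L$, in the maximum metric. It is bounded and
lower semicontinuous in $y$. Let $\Omega_0$ be the event on which all
transitions of $X$ have positive probability and the ergodic theorem along
$(X_j,X_{j+L},Y_{j:j+L-1})$ holds for the countably many functions
$\Lambda_W^N$ and $\omega_k$.

In case (a), the indices $j$ with $z_{j:j+L-1}\ne Y_{j:j+L-1}$ have density
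zero, and the claim follows. In case (b), the indices at which the two windows
have distance at least $1/k$ have density zero. So the averages for $z$ and for
$Y$ differ asymptotically by at most $\E\omega_k(X_1,X_{L+1},Y_{1:L})$. As $W$
is compact, the numerator and the denominator in $\Lambda_W$ are continuous at
every point of $G_0^L$. The denominator is a.s.\ positive at
$(X_1,X_{L+1},Y_{1:L})$. Hence $\E\omega_k\to0$ as $k\to\infty$, by bounded
convergence.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cons}}]
Fix a path in $\Omega_0$, a sequence $z$ satisfying (A) and (T), and
$\theta\notin\Theta^*$. By compactness it suffices to prove \eqref{eq:main} with
$F$ replaced by some neighborhood of $\theta$. Take $U$ from (T) and $L$ from
Lemma~\ref{lem:block}, and put $r_i=R_U(X_i,z_i)$. By (T), every $r_i$ is finite
and $r_n/n\to0$. Let $c=\log(K/p_0)$, where $p_0$ is the smallest positive entry
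of $P_{\theta^*}$.

Choose $u\ge0$ with $\limsup_nn^{-1}\sum_{i\le n}(r_i-u)^+\le1/L$, and then an
integer $N\ge L(u+c)$. As $W$ shrinks to $\{\theta\}$, we have
$\Lambda_W^N\to\Lambda_{\{\theta\}}^N$ pointwise by (P2). By bounded convergence
there is a neighborhood $W\in\mathcal W$ of $\theta$ with $W\subset U$ and
\begin{equation}\label{eq:neg}
 \E\Lambda_W^N(X_1,X_{L+1},Y_{1:L})<-2 .
\end{equation}

Partition $\{1,\dots,n\}$ into intervals $[a,b]$. For $\theta'\in W$,
\[
 q_{\theta'}^\nu(z_{1:n})\le\prod_{[a,b]}\|A_{\theta'}(z_{a:b})\|,\qquad
 q_{\theta^*}^\nu(z_{1:n})\ge\nu(X_1)\prod_{[a,b]}
 A_{\theta^*}(z_{a:b})(X_a,X_{b+1}).
\]
The second bound keeps only those hidden paths that agree with $X$ at the cut
points. The same argument within one interval, cut into single sites, shows that
every factor on its right side is positive and that
\begin{equation}\label{eq:crude}
 \Lambda_W(X_a,X_{b+1},z_{a:b})\le\sum_{i=a}^b(r_i+c).
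\end{equation}
For an interval of length $L$ this gives
$\Lambda_W\le\Lambda_W^N+\sum_{i=a}^b(r_i-u)^+$.

For $h=0,\dots,L-1$ use the partition that consists of a first interval of
length $h$, then intervals of length $L$, and a remainder shorter than $L$. By
\eqref{eq:crude} and $r_n/n\to0$, the two short intervals contribute at most
$o(n)$. Every interval of length $L$ occurs for exactly one $h$. Averaging over
$h$ yields
\[
 \sup_{\theta'\in W}\log\frac{q_{\theta'}^\nu(z_{1:n})}{q_{\theta^*}^\nu(z_{1:n})}
 \le\frac1L\sum_{j=1}^{n-L+1}\Lambda_W^N(X_j,X_{j+L},z_{j:j+L-1})
 +\sum_{i=1}^n(r_i-u)^++o(n).
\]
Divide by $n$. By Lemma~\ref{lem:transfer} and \eqref{eq:neg}, the upper limit
is at most $-2/L+1/L<0$. This proves \eqref{eq:main}. The last claim follows
with $F=\{\theta\in\Theta:\dist(\theta,\Theta^*)\ge1/k\}$, $k\in\N$.
\end{proof}

Statements about the estimators depend only on the law of $Z$. In a DHMM we may
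therefore change the joint law of $(X,Y,Z)$, provided that we keep the laws of
$(X,Y)$ and $(X,Z)$. From now on, given $X$, let the pairs $(Y_n,Z_n)$ be
independent, each drawn from a maximal coupling of $f_{\theta^*}(X_n,\cdot)$ and
$f_{\theta^*,n}(X_n,\cdot)$. For measurable $h\ge0$ we then have
\begin{equation}\label{eq:coupling}
 \E\bigl[(h(Y_n)+h(Z_n))\one\{Y_n\ne Z_n\}\mid X\bigr]
 =\int h\,|f_{\theta^*,n}(X_n,\cdot)-f_{\theta^*}(X_n,\cdot)|\dint\lambda .
\end{equation}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:moment}}]
Write $f_n=f_{\theta^*,n}(s,\cdot)$ and $f=f_{\theta^*}(s,\cdot)$. Under (C2),
finiteness of $L_n$ gives the support condition. Further,
\[
 1+\Bigl(\int|f_n-f|\dint\lambda\Bigr)^2\le\int f_n^2/f\dint\lambda
 \le\E[L_n\mid X_n=s],
\]
so (C2) implies \eqref{eq:weakC2}.

Now assume the hypotheses of the corollary. By \eqref{eq:coupling},
\eqref{eq:weakC2} and the strong law given $X$, case (a) of (A) holds almost
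surely. By the support condition, all $R_U(X_n,Z_n)$ are a.s.\ finite. For large
$n$, the inequalities of Cauchy--Schwarz and Markov give
\[
 \P(R_U(s,Z_n)>t\mid X_n=s)\le C\,\P(R_U(s,Y_1)>t\mid X_1=s)^{1/2}\le Ct^{-r/2}.
\]
Given $X$, the variables $R_U(X_n,Z_n)$ are independent. By quantile coupling,
all but finitely many of them can be dominated by i.i.d.\ copies of a variable
$R'$ with tail $\min\{1,Ct^{-r/2}\}$. As $r>2$, $R'$ is integrable. The upper
limit in (T) is thus a.s.\ at most $\E(R'-u)^+$, which tends to $0$. The
interiors of countably many sets $U$ cover $\Theta\setminus\Theta^*$. So (T)
holds almost surely, and Theorem~\ref{thm:cons} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:mle}}]
Evaluate all likelihoods at $Z_{1:n}$. We have
$\E[q_{\theta^*}^\nu/p_{\theta^*}^\pi]\le1$ and
$p_{\theta^*}^\nu\ge\min_s\nu(s)\,p_{\theta^*}^\pi$. By Markov's inequality and
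the Borel--Cantelli lemma, almost surely
$q_{\theta^*}^\nu\le n^2p_{\theta^*}^\nu$ for large $n$. For $\theta'\in U$ this
gives
\[
 \frac{p_{\theta'}^\nu}{p_{\theta^*}^\nu}\le
 n^2e^{n\bar\zeta_n}\frac{q_{\theta'}^\nu}{q_{\theta^*}^\nu}.
\]
Cover $F$ by finitely many sets $U$. Then \eqref{eq:main} holds with $p$ in
place of $q$, and the claim follows as before.
\end{proof}

\subsection{Limit distribution}
Assume (M), (S) and (D). Shrink $B$ so that all entries of $P_\theta$,
$\theta\in B$, are at least some $c_0\in(0,1)$, and put $\rho=1-c_0$.

Given $\theta\in B$, a strictly positive distribution $\mu$ and data $z_{a:b}$,
let $\langle\cdot\rangle$ be the expectation under the smoothing distribution of
$x_{a:b}$. This distribution is proportional to
$\mu(x_a)f_\theta(x_a,z_a)\prod_{i>a}P_\theta(x_{i-1},x_i)f_\theta(x_i,z_i)$. We
write $\langle\cdot\,;\cdot\rangle$ for its covariance. Put
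\[
 \psi_a=\nabla\log f_\theta(x_a,z_a),\qquad
 \psi_i=\nabla\log\bigl(P_\theta(x_{i-1},x_i)f_\theta(x_i,z_i)\bigr)\quad(i>a),
\]
and $\xi_i=\langle\psi_i\rangle$. Differentiation of finite sums gives
\begin{equation}\label{eq:fisher}
 \nabla\log q_\theta^\mu(z_{a:b})=\sum_i\xi_i,\qquad
 \nabla\xi_i=\langle\nabla\psi_i\rangle+\sum_k\langle\psi_i;\psi_k\rangle .
\end{equation}
A \emph{modification at site $j$} is one of three operations:
\begin{itemize}
\item replacing $z_j$ by another point of $G$;
\item for $j=a$, replacing $\mu$ by another strictly positive distribution;
\item for $j\in\{a,b\}$, deleting site $j$, keeping the initial distribution and
setting $\xi_j=0$.
\end{itemize}
We write $V_i$ for the largest value of $V(z_i)$ among the data being compared.
If superscripts indicate modifications at sites $j\neq k$, then the \emph{mixed
difference} of a quantity $g$ is $g-g^j-g^k+g^{jk}$.

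\begin{lemma}\label{lem:local}
The following bounds hold uniformly in $\theta\in B$, $\mu$, $a$, $b$ and $z$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $|\xi_i|\le CV_i$, $|\nabla\xi_i|\le C\sum_k\rho^{|i-k|}V_iV_k$, and
$|\nabla^3\log q_\theta^\mu|\le C\sum_iV_i^3$.
\item A modification at $j$ changes $\xi_i$ by at most $C\rho^{|i-j|}V_i$.
Unless it is a deletion, it changes $\nabla^2\log q_\theta^\mu$ by at most
$C\sum_i\rho^{|i-j|/3}V_i^2$.
\item The mixed difference of $\nabla\log q_\theta^\mu$ at $j\ne k$ has norm at
most
\[
 C\rho^{|j-k|/2}\sum_i\rho^{|i-(j+k)/2|}V_i .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any law proportional to $\prod_iw_i(x_i)\prod_{i>a}P_\theta(x_{i-1},x_i)$
with positive weights $w_i$. It is a Markov chain whose forward kernels have the
form
\[
 \frac{P_\theta(s,t)h(t)}{\sum_{t'}P_\theta(s,t')h(t')}
 \ge c_0\frac{h(t)}{\sum_{t'}h(t')}
\]
for some $h>0$. The backward kernels obey the same kind of bound. So each step,
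in either direction, contracts total variation by the factor $\rho$. This has
two consequences.
\begin{enumerate}[label=(F\arabic*)]
\item If $g$ depends on $x_{a:i}$ and $g'$ on $x_{i+r:b}$, then
$|\langle g;g'\rangle|\le4\rho^r\|g\|_\infty\|g'\|_\infty$.
\item If $g$ depends only on sites at distance at least $r$ from $j$, then
changing $w_j$ changes $\langle g\rangle$ by at most $4\rho^r\|g\|_\infty$.
\end{enumerate}
For (F2), note that the conditional law given $x_j$ does not involve $w_j$, and
that under it the two sides of $j$ are independent.

(a) We have $|\psi_i|,|\nabla\psi_i|,|\nabla^2\psi_i|\le CV_i$. By (F1),
\begin{equation}\label{eq:cov}
 |\langle\psi_i;\psi_k\rangle|+|\langle\nabla\psi_i;\psi_k\rangle|
 \le C\rho^{|i-k|}V_iV_k ,
\end{equation}
which gives the second bound. Differentiating \eqref{eq:fisher} once more
produces the terms $\langle\nabla^2\psi_i\rangle$, the terms
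$\langle\nabla\psi_i;\psi_k\rangle$, and the third central moments of
$(\psi_i,\psi_j,\psi_k)$. For $i\le j\le k$, such a moment is a covariance across
the larger of the two gaps. By (F1) it is at most
$C\rho^{(k-i)/2}V_iV_jV_k$. Now use $3V_iV_jV_k\le V_i^3+V_j^3+V_k^3$ and sum.

(b) For $|i-j|\le2$ the first claim follows from (a). Otherwise $\psi_i$ is
unchanged. The first two operations change only $w_j$. For a deletion, sum $x_j$
out of the original law. The result differs from the new law only in the weight
at the neighbor of $j$. In each case (F2) applies.

For the Hessian, $\langle\nabla\psi_i\rangle$ is treated like $\xi_i$. By (F2),
$\langle\psi_i;\psi_k\rangle$ changes by at most
$C\rho^{\min\{|i-j|,|k-j|\}}V_iV_k$. The change also obeys the bound
\eqref{eq:cov}. Since
\[
 \max\bigl\{|i-k|,\min\{|i-j|,|k-j|\}\bigr\}\ge\tfrac13(|i-j|+|k-j|),
\]
the total change is at most $C(\sum_i\rho^{|i-j|/3}V_i)^2$. The Cauchy--Schwarz
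inequality gives the claim.

(c) Applying (b) at $j$ or at $k$ bounds the mixed difference of $\xi_i$ by
$C\rho^{\max\{|i-j|,|i-k|\}}V_i$. The exponent equals $|j-k|/2+|i-(j+k)/2|$.
\end{proof}

The next lemma concerns the noise-free model. Its first part is classical,
compare \cite{BRR}. We prove it because we need the error terms. Put
$\ell_n^0(\theta)=\log q_\theta^\pi(Y_{1:n})$.

\begin{lemma}\label{lem:hom}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item There are stationary, ergodic, square integrable martingale differences
$D_i$ with $\|\sigma(Y_{1:n})-\sum_{i=1}^nD_i\|_2\le C$. The limit $J$ exists
and equals $\E D_1D_1^T$. Moreover $\E\sigma(Y_{1:n})=0$,
\[
 -\E\nabla^2\ell_n^0(\theta^*)=nJ+O(\sqrt n),\qquad
 n^{-1/2}\sigma(Y_{1:n})\tod\normal(0,J).
\]
\item The limit $\Phi$ exists, $|\Phi(s,z)|\le CV(z)$, and
\[
 |\Phi_{a,b}(s,z)-\Phi(s,z)|\le CV(z)(\rho^{|a|/2}+\rho^{b/2}).
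\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (S), integrals of $q_\theta^\pi$ may be differentiated twice under the
integral sign. Hence $\E\sigma(Y_{1:n})=0$ and
$-\E\nabla^2\ell_n^0(\theta^*)=\Cov\sigma(Y_{1:n})$. For the same reason
$D_{a,b}=\sigma(Y_{a:b})-\sigma(Y_{a:b-1})$ has conditional mean zero given
$Y_{a:b-1}$. Here the empty sample has score $0$.

The difference $D_{a-1,b}-D_{a,b}$ is the mixed difference for deleting the
sites $a-1$ and $b$. By Lemma~\ref{lem:local}(c), its $L^2$-norm is at most
$C\rho^{(b-a)/2}$. So $D_b=\lim_{a\to-\infty}D_{a,b}$ exists in $L^2$. It is a
fixed function of $(Y_b,Y_{b-1},\dots)$, it has conditional mean zero given the
past, and $\|D_{1,b}-D_b\|_2\le C\rho^{b/2}$. As
$\sigma(Y_{1:n})=\sum_{b=1}^nD_{1,b}$, the $L^2$-bound follows. It implies
$\Cov\sigma(Y_{1:n})=n\E D_1D_1^T+O(\sqrt n)$. The last claim follows from the
central limit theorem for stationary, ergodic, square integrable martingale
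differences \cite{Bill}.

(b) Increasing $|a|$ or $b$ by one changes $\Phi_{a,b}$ by the conditional mean
of a mixed difference at $0$ and at the new endpoint. By
Lemma~\ref{lem:local}(c), this is at most $CV(z)\rho^{|a|/2}$ or
$CV(z)\rho^{b/2}$, respectively. Also $|\Phi_{0,0}(s,z)|\le CV(z)$.
\end{proof}

We now compute the expected quasi-score, the quantity left open in
\cite[Section~5.4]{DMR}.

\begin{lemma}\label{lem:bias}
We have $|b_j|\le C\delta_j$ and
\[
 \E\nabla\ell_n(\theta^*)=\sum_{j=1}^nb_j+O\Bigl(1+\sum_{j=1}^n\delta_j^2\Bigr).
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:hom}(b). By
Lemma~\ref{lem:local}(b), replacing $\nu$ by $\pi$ changes the expected score by
$O(1)$. So it suffices to compute $\E\sigma(Z_{1:n})$. Let $Q_i$ and $Q_i'$ be
the laws of $Y_i$ and $Z_i$ given $X$, and let $\Delta_i=Q_i'-Q_i$. Write
$Q_{a:b}=Q_a\otimes\dots\otimes Q_b$. Telescoping twice gives
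\begin{align*}
 Q'_{1:n}=Q_{1:n}&+\sum_jQ_{1:j-1}\otimes\Delta_j\otimes Q_{j+1:n}\\
 &+\sum_{j<k}Q_{1:j-1}\otimes\Delta_j\otimes Q_{j+1:k-1}\otimes\Delta_k
 \otimes Q'_{k+1:n}.
\end{align*}
Integrate $\sigma$ against each term and average over $X$. The first term gives
$\E\sigma(Y_{1:n})=0$.

The measure $\Delta_j$ has total mass zero and depends on $X$ only through
$X_j$. So the $j$th term of the single sum gives
\[
 \sum_s\pi(s)\int\Phi_{1-j,n-j}(s,\cdot)
 \bigl(f_{\theta^*,j}(s,\cdot)-f_{\theta^*}(s,\cdot)\bigr)\dint\lambda .
\]
By Lemma~\ref{lem:hom}(b), this differs from $b_j$ by at most
$C\delta_j(\rho^{j/2}+\rho^{(n-j)/2})$. These errors sum to $O(1)$.

In the term $(j,k)$, both $\Delta_j$ and $\Delta_k$ have mass zero. We may
therefore replace $\sigma$ by its mixed difference for substituting $z_*$ at $j$
and at $k$. The integrals of $V$ against $Q_i$ and $Q_i'$ are bounded, and
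$\int V\dint|\Delta_j|\le\delta_j$. So Lemma~\ref{lem:local}(c) bounds the term
by $C\delta_j\delta_k\rho^{(k-j)/2}$. Since
$2\delta_j\delta_k\le\delta_j^2+\delta_k^2$, the double sum is
$O(\sum_j\delta_j^2)$.
\end{proof}

For a random vector, $\Var$ denotes the trace of its covariance matrix.

\begin{lemma}\label{lem:compare}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item $\E|\nabla^2\ell_n(\theta^*)-\nabla^2\ell_n^0(\theta^*)|
\le C(1+n\bar\delta_n)$.
\item $\Var\bigl(\nabla\ell_n(\vartheta_n)-\sigma(Y_{1:n})\bigr)=o(n)$ for every
deterministic sequence $\vartheta_n\to\theta^*$ in $B$.
\item $-n^{-1}\nabla^2\ell_n(\theta^*)\to J$ in $L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_i=\max\{V(Y_i),V(Z_i)\}$. By (S), $\E[V_i^3\mid X]\le C$. Together with
\eqref{eq:coupling} and conditional independence, this gives
\begin{equation}\label{eq:disagree}
 \E\bigl[V_i^2\one\{Y_j\ne Z_j\}\bigr]\le C\delta_j\qquad\text{for all }i,j.
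\end{equation}

(a) Replace $\nu$ by $\pi$, and then $Z_j$ by $Y_j$ for $j=1,\dots,n$. Step $j$
has no effect unless $Y_j\ne Z_j$. Now apply Lemma~\ref{lem:local}(b) and
\eqref{eq:disagree}.

(b) Let $d_i$ be the value of $\xi_i$ at $(\vartheta_n,\nu,Z_{1:n})$ minus its
value at $(\theta^*,\pi,Y_{1:n})$. The replacements in (a) and the bound on
$\nabla\xi_i$ give
\[
 \E|d_i|\le C\Bigl(|\vartheta_n-\theta^*|+\rho^i
 +\sum_{j\le n}\rho^{|i-j|}\delta_j\Bigr).
\]
Thus $\sum_{i\le n}\E|d_i|=o(n)$. Since $\E|d_i|^3\le C$, the Cauchy--Schwarz
inequality yields $\sum_{i\le n}\E|d_i|^2=o(n)$.

Define $d_i^{(r)}$ like $d_i$, with $Y_j$ and $Z_j$ replaced by $z_*$ whenever
$|j-i|>r$. By Lemma~\ref{lem:local}(b), $\|d_i-d_i^{(r)}\|_2\le C\rho^r$. Let
$i\ne k$ and $r=\lfloor|i-k|/3\rfloor$. Then $d_i^{(r)}$ and $d_k^{(r)}$ are
independent given $X$. Their conditional means are bounded functions of two
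segments of $X$ at distance at least $|i-k|/3$. The chain $X$ also satisfies
(F1). Hence
\begin{equation}\label{eq:decay}
 |\Cov(d_i,d_k)|\le C\rho^{|i-k|/3}.
\end{equation}
For every $h\in\N$ it follows that
\[
 \Var\sum_{i\le n}d_i\le(2h+1)\sum_{i\le n}\E|d_i|^2+Cn\rho^{h/3}.
\]
Divide by $n$, let $n\to\infty$, and then let $h\to\infty$.

(c) The proof of \eqref{eq:decay} also applies to the $\xi_i$ computed from
$(\theta,\pi,Y_{1:n})$. So $\Var\nabla\ell_n^0(\theta)\le Cn$ on $B$. By
Lemma~\ref{lem:local}(a), each column of $\nabla^2\ell_n^0(\theta^*)$ differs in
$L^1$ by at most $Cn\eta$ from a difference quotient of $\nabla\ell_n^0$ with
step $\eta$. Therefore
\[
 \E|\nabla^2\ell_n^0(\theta^*)-\E\nabla^2\ell_n^0(\theta^*)|
 \le C(n\eta+\sqrt n/\eta).
\]
Take $\eta=n^{-1/4}$, and use (a) and Lemma~\ref{lem:hom}(a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:clt}}]
Put $g_n(\theta)=n^{-1}\E[\ell_n(\theta)-\ell_n(\theta^*)]$ and
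$\eta_n=n^{-1/2}+\bar\delta_n$. By Lemma~\ref{lem:local}(a) we may differentiate
under the expectation, and $|\nabla^3g_n|\le C$ on $B$. Lemmas~\ref{lem:hom}(a),
\ref{lem:bias} and \ref{lem:compare}(a) give
\[
 \nabla g_n(\theta^*)=O(\eta_n),\qquad \nabla^2g_n(\theta^*)=-J+O(\eta_n).
\]
So there are $c_1>0$ and a closed ball $B'\subset B$ centred at $\theta^*$ such
that $\nabla^2g_n\le-c_1I$ on $B'$ for large $n$. Let $\theta_n^\circ$ maximize
$g_n$ on $B'$. From $g_n(\theta_n^\circ)\ge0$ we get
$|\theta_n^\circ-\theta^*|\le2|\nabla g_n(\theta^*)|/c_1=O(\eta_n)$. For large
$n$ the maximizer is thus an interior point, and
\[
 0=\nabla g_n(\theta_n^\circ)
 =\nabla g_n(\theta^*)-J(\theta_n^\circ-\theta^*)+O(\eta_n^2).
\]
Since $\eta_n^2\le2n^{-1}(1+\sum_{i\le n}\delta_i^2)$, Lemma~\ref{lem:bias}
gives \eqref{eq:bias}.

Both $\nabla\ell_n(\theta_n^\circ)$ and $\sigma(Y_{1:n})$ have mean zero. By
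Lemmas~\ref{lem:compare}(b) and \ref{lem:hom}(a),
$n^{-1/2}\nabla\ell_n(\theta_n^\circ)\tod\normal(0,J)$. With probability tending
to one, $\qml$ lies in the interior of $B$. Then $\nabla\ell_n(\qml)=0$, so
$n^{-1/2}\nabla\ell_n(\theta_n^\circ)=J_n\sqrt n(\qml-\theta_n^\circ)$ with
\[
 J_n=-\frac1n\int_0^1\nabla^2\ell_n
 \bigl(\theta_n^\circ+t(\qml-\theta_n^\circ)\bigr)\dint t .
\]
We have $\E\sup_B|\nabla^3\ell_n|\le Cn$, and both ends of the segment tend to
$\theta^*$ in probability. So Lemma~\ref{lem:compare}(c) gives $J_n\to J$ in
probability. Slutsky's lemma yields the limit law. The last claim follows from
\eqref{eq:bias}, as $(\delta_n)$ is bounded.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:tangent}}]
Let $g=\partial_v\log f_{\theta^*}$. Since $\partial_vP_{\theta^*}=0$,
\eqref{eq:fisher} gives $v^T\sigma(Y_{1:n})=\sum_j\E[g(X_j,Y_j)\mid Y_{1:n}]$.
Given $X_j$, the variable $Y_j$ is independent of the other observations, and
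$g(X_j,Y_j)$ has mean zero. Hence
\begin{align*}
 \bigl(\Cov\sigma(Y_{1:n})\bigr)v
 &=\sum_{j=1}^n\E[\sigma(Y_{1:n})g(X_j,Y_j)]\\
 &=\sum_{j=1}^n\sum_s\pi(s)\int\Phi_{1-j,n-j}(s,\cdot)\,
 \partial_vf_{\theta^*}(s,\cdot)\dint\lambda .
\end{align*}
Divide by $n$ and use Lemma~\ref{lem:hom}. This gives
\[
 Jv=\sum_s\pi(s)\int\Phi(s,\cdot)\,\partial_vf_{\theta^*}(s,\cdot)\dint\lambda .
\]
By \eqref{eq:tangent}, $b_n=\tau_nJv+O(\tau_n^2)$ and $\delta_n\le C\tau_n$.
Insert this into \eqref{eq:bias}.
\end{proof}

\subsection{The two models}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:models}}]
Consistency and (ii) follow from Corollaries~\ref{cor:mle}--\ref{cor:additive}
and Theorem~\ref{thm:clt}, whose conditions were checked in
Section~\ref{sec:appl}. Part (iv) follows from (ii), since the relevant
coordinates of $v$ vanish. If $\tau_n\to0$, then for every $\eta>0$ we have
$|e_n|\le\eta\bar\tau_n+C_\eta/n$. As $v\ne0$, it follows that
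$\sqrt n(\bar\tau_nv+e_n)\to0$ if and only if $\sqrt n\,\bar\tau_n\to0$. This
proves (iii).

For (i), let $T(z)=|z|^\gamma$ and
$T_s(\theta)=\int Tf_\theta(s,\cdot)\dint\lambda$. With probability tending to
one, $\qml$ is an interior point, so $\nabla\ell_n(\qml)=0$. Using the smoothing
distribution at $(\qml,\nu,Z_{1:n})$, put
\[
 w_s=\frac1n\sum_{i=1}^n\langle\one\{x_i=s\}\rangle,\qquad
 N_{st}=\sum_{i=2}^n\langle\one\{x_{i-1}=s,\,x_i=t\}\rangle .
\]
By \eqref{eq:fisher}, the score equations for the transition matrix read
$N_{st}=P_{\qml}(s,t)\sum_{t'}N_{st'}$. Summing over $s$ gives
$wP_{\qml}=w+O(1/n)$. Since $\pi$ is the only invariant distribution of
$P_{\theta^*}$, we get $w\to\pi$ in probability.

The score equations for the emission parameters equate the fitted mean of each
state, and in the Gaussian model its fitted covariance, with the weighted
empirical ones. Thus $\sum_i\langle\one\{x_i=s\}\rangle(T(Z_i)-T_s(\qml))=0$.
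Summing over $s$ gives, in probability,
\[
 \frac1n\sum_{i=1}^nT(Z_i)=\sum_sw_sT_s(\qml)\to\E T(Y_1).
\]
On the other hand, given $X$ the $T(Z_i)$ are independent, with means
$T_{X_i}(\theta^*)+M\tau_i$ and bounded variances. So the left side equals
$\E T(Y_1)+M\bar\tau_n+o(1)$ almost surely. Therefore $\bar\tau_n\to0$.
\end{proof}

\appendix
\section{Nonsingularity of the Fisher information}\label{app:J}
\noindent
A general criterion is given by Douc \cite{Douc}. For our two models there is a
short direct argument.

\begin{lemma}
In the models of Section~\ref{sec:appl}, $J$ is nonsingular if $\theta^*$ is
regular.
\end{lemma}

\begin{proof}
Let $w^TJw=0$. By Lemma~\ref{lem:hom}(a), $w^T\sigma(Y_{1:n})$ is bounded in
$L^2$. The invariant distribution $\pi_\theta$ of $P_\theta$ is smooth and
positive near $\theta^*$. All derivatives below are taken at $\theta^*$. The
score $\tilde\sigma_n=\nabla\log q_\theta^{\pi_\theta}(Y_{1:n})$ differs from
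$\sigma(Y_{1:n})$ by the bounded term
$\langle\nabla\log\pi_\theta(x_1)\rangle$. For bounded measurable $h$ on $G^2$,
the sum $\sum_{i<n}h(Y_i,Y_{i+1})$ has variance $O(n)$ by (M). Differentiating
its mean gives
\[
 (n-1)\int h\,\partial_wq_\theta^{\pi_\theta}\dint\lambda^{\otimes2}
 =\Cov\Bigl(\sum_{i<n}h(Y_i,Y_{i+1}),\,w^T\tilde\sigma_n\Bigr)=O(\sqrt n).
\]
Hence $\partial_wq_\theta^{\pi_\theta}(y_1,y_2)=0$ almost everywhere.
Integrating out $y_2$, we obtain
\[
 \sum_s\bigl(\partial_w\pi_\theta(s)+\pi(s)\,\partial_w\log f_\theta(s,y)\bigr)
 f_{\theta^*}(s,y)=0
\]
on the support of $\lambda$. The brackets are polynomials in $y$.

Let $y\to\infty$ along the integers in the Poisson model. In the Gaussian model
let $y\to\infty$ along a ray with direction $e$, chosen so that the pairs
$(e^T\Gamma_s^{-1}e,\,e^T\Gamma_s^{-1}\mu_s)$ are distinct. Such directions are
dense. In both cases the ratio of any two of the densities tends to $0$ or to
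$\infty$ at least exponentially fast. Going through the states in the order of
dominance shows that all the polynomials vanish.

So each $\partial_w\log f_\theta(s,\cdot)$ is constant. This forces the emission
coordinates of $w$ to vanish, and then $\partial_w\pi_\theta=0$. What remains is
\[
 \sum_{s,t}\pi(s)\,\partial_wP_\theta(s,t)
 f_{\theta^*}(s,y_1)f_{\theta^*}(t,y_2)=0 .
\]
The densities are linearly independent by the same growth argument. Hence
$\partial_wP_\theta=0$, and $w=0$.
\end{proof}

\end{document}
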